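\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{{}^{C}_0D^{\alpha}_t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}

\begin{document}

\title{\textbf{Balance laws and global regularity beyond the critical order\\ for nonlinear diffusion-wave equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffusion-wave equation $\CD u=(k(u)u_x)_x$, $1<\alpha<2$, has no maximum principle, and its energy is supercritical for $\alpha>4/3$. For general $k$ and large data, global smooth solutions have been known only for $\alpha<4/3$. It is proved here that this order is not the threshold of regularity. There is an absolute constant $\alpha_*>4/3$ such that solutions remain smooth for all $\alpha<\alpha_*$ and all smooth $k(u)\ge m(1+|u|)^{-4/3}$, $m>0$. No smallness, monotonicity or upper bound of $k$ is assumed. The proof rests on a new family of balance laws whose multipliers depend nonlinearly on the solution. For every $\alpha\in(1,2)$ and in every dimension, these laws bound the velocity in $L^q$ with $q>2$. Both the exponent and the constant are independent of the nonlinearity.
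\end{abstract}

\section{Introduction}

This paper concerns the global regularity of solutions to the nonlinear diffusion-wave equation
\begin{equation}\label{DW}
\CD u=(k(u)u_x)_x,\qquad 1<\alpha<2 .
\end{equation}
Its Lie point symmetries were found in \cite{GKL}. Lukashchuk \cite{Luk} used these symmetries and Ibragimov's nonlinear self-adjointness \cite{Ibr} to construct conservation laws. For non-constant $k$, his construction starts from multipliers such as $(T-t)^{\alpha-2}$, which do not depend on the solution. The resulting densities are linear in $u$, so they do not decide whether singularities form.

Equation (\ref{DW}) lies between two well understood cases. Quasilinear subdiffusion equations have global regular solutions, by a De Giorgi--Nash theorem \cite{Zac}. For $\alpha=2$, smooth solutions break down \cite{Lax}. The intermediate case describes a viscoelastic material with power-law memory, and it has been studied as a Volterra equation with the kernel $t^{\alpha-2}$. Londen \cite{Lon} treated small data for related kernels. Gripenberg \cite{Gr1,Gr2} constructed global weak solutions and, for $\alpha\le3/2$, solutions with square integrable $u_x$; see \cite{En1} for several dimensions. Engler \cite{En2} obtained global smooth solutions with large data for $\alpha<4/3$. If the oscillation of $k$ is small in terms of $\alpha$, one can also perturb the linear equation \cite{Baj}. For general $k$, I know of no global regularity result above Engler's order. The difficulty comes from scaling: the kinetic energy is critical at $\alpha=4/3$ and supercritical beyond it.

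In this paper, an a priori estimate with better scaling than the energy is proved. Each nondecreasing function $j$ gives a nonlinear multiplier, and a balance law with a production term of one sign. A suitable superposition of these multipliers is coercive. It bounds the velocity in $L^q$ for some $q>2$ that depends only on $\alpha$. Global regularity follows for all $\alpha<\alpha_*$, where $\alpha_*>4/3$ depends neither on the data nor on $k$. The gain $\alpha_*-4/3$ given by the proof is small, and the range $\alpha_*\le\alpha<2$ is not settled here.

Three known ideas enter the proof. For linear $j$, the multipliers are of the kind introduced by Zames and Falb \cite{ZF}, and they give energy inequalities related to those in \cite{Gr2,En1,En2}. Truncating a derivative at every level and then integrating over the levels is modelled on the method of Lewis \cite{Lew}. Chains of intervals are a standard tool for fractional Hardy inequalities (see, e.g., \cite{Dyd}). The new point is that the truncation used here makes no error in the nonlinear term. For this reason no ellipticity constant affects $q$.

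\section{Description of the approach}

\subsection{Nonlinear diffusion-wave equations}

Throughout, $\beta=\alpha-1\in(0,1)$, $\T^d=\R^d/\mathbb{Z}^d$, and
$$
I^{\nu}g(t)=\frac1{\Gamma(\nu)}\int_0^t(t-s)^{\nu-1}g(s)\,ds,\qquad
\CD w=\partial_tI^{1-\beta}\bigl(w_t-w_t|_{t=0}\bigr).
$$
Let $\Sigma\in C^2(\R^d)$ be convex and let $\sigma=\nabla\Sigma$. We consider a scalar function $w$ on $[0,T]\times\T^d$ satisfying
\begin{equation}\label{P}
\CD w=\dv\sigma(\nabla w)+f,\qquad w|_{t=0}=w_0,\quad w_t|_{t=0}=w_1 .
\end{equation}
It is always assumed that $T<\infty$, $w_0,w_1\in W^{2,\infty}(\T^d)$ and $f\in L^\infty$. A \emph{strong solution} is a function $w\in C^1([0,T]\times\T^d)$ such that $\nabla^2w\in L^p((0,T)\times\T^d)$ for all $p<\infty$ and
$$
w=w_0+tw_1+I^\alpha\bigl(\dv\sigma(\nabla w)+f\bigr).
$$
The norm of $L^q(\T^d)$ is denoted by $\|\cdot\|_q$.

If $d=1$, $f=0$ and $\sigma'(s)=k(u_*+s)$ with a constant $u_*$, then $u=u_*+w_x$ solves (\ref{DW}). All smooth periodic data $u|_{t=0}=u_0$, $u_t|_{t=0}=u_1$ with $\int_\T u_1\,dx=0$ arise in this way.

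For $d=1$, the scaling $w\mapsto\lambda^{-\alpha}w(\lambda^2t,\lambda^\alpha x)$ preserves the equation and the size of $w_x$. It multiplies the $L^q(\R)$ norm of the velocity $w_t$ by $\lambda^{2\kappa}$, where
\begin{equation}\label{kappa}
\kappa=1-\frac\alpha2\Bigl(1+\frac1q\Bigr).
\end{equation}
This norm is subcritical when $\kappa>0$, that is, when $\alpha<2q/(q+1)$. For $q=2$ the condition reads $\alpha<4/3$.

\subsection{Main results}

\begin{theorem}\label{T1}
For every $\alpha\in(1,2)$ there are $q\in(2,3]$ and $C$, depending only on $\alpha$, such that every strong solution of (\ref{P}) satisfies
\begin{equation}\label{Lq}
\sup_{0\le t\le T}\|w_t(t)\|_q\le C\Bigl(\|w_1\|_q+T^{\beta}\|\dv\sigma(\nabla w_0)\|_q+T^\beta\sup_t\|f(t)\|_q\Bigr).
\end{equation}
The same $q$ and $C$ can be used for all $\alpha$ in a compact subset of $(1,2)$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $\alpha_*>4/3$ with the following property. Let $d=1$ and $1<\alpha<\alpha_*$. Suppose that $k=\sigma'\in C^1(\R)$ and that, for some $m>0$,
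\begin{equation}\label{H}
k(u)\ge m(1+|u|)^{-4/3}\qquad\text{for all }u\in\R .
\end{equation}
Then (\ref{P}) has a unique strong solution for every $T$ and all data. If $k,w_0,w_1,f$ are smooth, then $w$, $w_t$, $\CD w$ and all their $x$-derivatives are continuous on $[0,T]\times\T$.
\end{theorem}

In particular, for smooth $k$ satisfying (\ref{H}), Eq.~(\ref{DW}) has a global classical solution for all smooth periodic data with $\int_\T u_1\,dx=0$. By uniqueness, odd data in (\ref{P}) give odd solutions. Hence the theorem also covers the boundary condition $w=0$ on an interval, with the smoothness assumption imposed on the odd extensions of the data.

The method also applies to degenerate power laws.

\begin{theorem}\label{T3}
Let $1<\alpha<\alpha_*$ and $k(u)=|u|^\gamma$ with $\gamma>0$. For all smooth periodic data with $\int_\T u_1\,dx=0$ and every $T$, there is a H\"older continuous function $u$ on $[0,T]\times\T$ such that
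$$
u=u_0+tu_1+\frac1{\gamma+1}\,\partial_x^2I^\alpha\bigl(|u|^\gamma u\bigr)
$$
in the sense of distributions.
\end{theorem}

\subsection{Nonlinear multipliers and balance laws}

Let $w$ be a strong solution. We use the backward time $\tau=T-t$ and put
$$
z(\tau,x)=w_t(T-\tau,x),\qquad G=\dv\sigma(\nabla w),\qquad G_0=\dv\sigma(\nabla w_0).
$$
Let $j\in C^1(\R)$ be nondecreasing with bounded derivative. For each $x$, define $X$ and the multiplier $v$ by
\begin{equation}\label{mult}
X_\tau+j(X)=z,\quad X|_{\tau=0}=0,\qquad v=\partial_\tau\bigl(\tau^{\beta-1}X\bigr).
\end{equation}
For $j=0$ and $z=1$ this gives $v=\beta(T-t)^{\alpha-2}$, one of the multipliers of \cite{Luk}.

\begin{lemma}\label{L1}
For every such $j$,
\begin{equation}\label{diss}
\int_0^T\!\!\int_{\T^d}v\,(G-G_0)\,dx\,d\tau\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Only the regularity of $w$ is used, and not the equation. If $w$ is mollified in $x$, then $G$ and $G_0$ converge in every $L^p$ with $p<\infty$, and $\tau^{1-\beta}v$ converges uniformly. So we may assume that $w$ and $w_t$ are smooth in $x$.

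Put $U=\nabla w$, $P=\sigma(U)$, $P_0=\sigma(\nabla w_0)$ and $V=U+\nabla X$. Since $\nabla z=-U_\tau$, Eq.~(\ref{mult}) gives
$$
V_\tau=j'(X)(U-V).
$$
By convexity of $\Sigma$, the quantities
$$
B=\Sigma(V)-\Sigma(U)-P\cdot(V-U),\qquad
\Pi=j'(X)\bigl(\sigma(U)-\sigma(V)\bigr)\cdot(U-V)
$$
are nonnegative. Moreover,
$$
B_\tau=(\sigma(V)-P)\cdot V_\tau-P_\tau\cdot\nabla X=-\Pi-P_\tau\cdot\nabla X .
$$
Together with $\nabla v=\partial_\tau(\tau^{\beta-1}\nabla X)$, this yields the balance law
\begin{multline}\label{BL}
v\,(G-G_0)+\partial_\tau\Bigl[\tau^{\beta-1}\bigl(B+(P-P_0)\cdot\nabla X\bigr)\Bigr]-\dv\bigl[v\,(P-P_0)\bigr]\\
=-\tau^{\beta-1}\Pi-(1-\beta)\tau^{\beta-2}B\le0 .
\end{multline}
As $\tau\to0$ we have $\nabla X=O(\tau)$ and $B=O(\tau^2)$. At $\tau=T$ we have $P=P_0$ and $B\ge0$. Integration of (\ref{BL}) gives (\ref{diss}).
\end{proof}

The sign of $\Pi$ relies on $w$ being scalar. For a system, $j'(X)$ would be a matrix.

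\subsection{Truncation multipliers}

For $c>0$ and a bounded function $z(\tau)$, let $X_c$ be the Lipschitz solution of
\begin{equation}\label{dry}
X_c'+c\,\Sgn X_c\ni z\quad\text{a.e.},\qquad X_c(0)=0,
\end{equation}
where $\Sgn$ is the sign function with $\Sgn0=[-1,1]$. By monotonicity, solutions with data $(z,c)$ and $(\tilde z,\tilde c)$ satisfy
\begin{equation}\label{stab}
|X_c-\tilde X_{\tilde c}|'\le|z-\tilde z|+|c-\tilde c| .
\end{equation}
Thus the solution is unique and depends continuously on $z$ and $c$. By the Arzel\`a--Ascoli theorem, it exists and is the uniform limit of the solutions of (\ref{mult}) with $j(X)=c\tanh(nX)$, $n\to\infty$. Their derivatives are uniformly bounded and converge weakly-$*$. Therefore (\ref{diss}) holds for
$$
v_c=\partial_\tau(\tau^{\beta-1}X_c).
$$

Write $\varphi_c=X_c'$ and $j_c=z-\varphi_c$. Almost everywhere, $|j_c|\le c$ and
\begin{equation}\label{alt}
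j_c=c\,\sgn X_c\ \text{ on }\{X_c\ne0\},\qquad j_c=z\ \text{ on }\{X_c=0\}.
\end{equation}
In particular, $j_c=\pm c$ almost everywhere on $\{|z|>c\}$.

Let
$$
\mathcal Mz(\tau)=\sup_{0\le a<\tau}\frac1{\tau-a}\int_a^\tau|z| .
$$
If $X_c(\tau)\ne0$ and $a$ is the last zero of $X_c$ before $\tau$, then $0<|X_c(\tau)|\le\int_a^\tau(|z|-c)$. Hence $c<\mathcal Mz(\tau)$ and $|X_c(\tau)|\le\tau\,\mathcal Mz(\tau)$. It follows that $|v_c|\le3\tau^{\beta-1}\mathcal Mz\,\mathbf 1_{\{c<\mathcal Mz\}}$ almost everywhere.

For $0<\delta\le1$, define the superposition
\begin{equation}\label{super}
v[z]=\int_0^\infty v_c\;d(c^\delta).
\end{equation}
It satisfies (\ref{diss}) and
\begin{equation}\label{vbound}
|v[z]|\le3\,\tau^{\beta-1}(\mathcal Mz)^{1+\delta}.
\end{equation}

\section{Higher integrability of the velocity}

It remains to test the fractional derivative with $v[z]$. This is a question about functions of one variable. Denote by $D$ the right-sided Riemann--Liouville derivative of order $\beta$:
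$$
Dg(\tau)=-\frac1{\Gamma(1-\beta)}\frac{d}{d\tau}\int_\tau^\infty\frac{g(r)}{(r-\tau)^{\beta}}\,dr .
$$
The function $z$ is extended by zero for $\tau>T$. In this section all constants depend only on $\beta$, and they are uniform for $\beta$ in compact subsets of $(0,1)$.

\begin{proposition}\label{coerc}
There is $\delta\in(0,1]$ with the following property. Let $z_1\in\R$, let $F\in L^p(0,T)$ with $1/\beta<p<\infty$, and let
$$
z(\tau)=z_1+\frac1{\Gamma(\beta)}\int_\tau^T(r-\tau)^{\beta-1}F(r)\,dr,
\qquad\text{so that}\quad Dz=F+\frac{z_1(T-\tau)^{-\beta}}{\Gamma(1-\beta)}
$$
on $(0,T)$. Then
\begin{equation}\label{main}
\int_0^Tv[z]\,Dz\,d\tau\ge\frac{\Gamma(\alpha)}{16}\,|z(0)|^{2+\delta}.
\end{equation}
\end{proposition}

The proof occupies the next three subsections.

\subsection{The linear multiplier}

A \emph{step function} will mean a finite linear combination of the functions $\mathbf 1_{[0,s)}$, $0<s<\infty$. For step functions $\varphi$ and $g$, put
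$$
\mathcal E(\varphi,g)=\int_0^\infty(\tau^{\beta-1}X)'\,Dg\,d\tau,\qquad X(\tau)=\int_0^\tau\varphi .
$$
For $0<\tau<r$, let
\begin{equation}\label{K}
N(\tau,r)=\frac{\tau^\beta}{\Gamma(1-\beta)\,r\,(r-\tau)^\beta},\qquad
K=-\partial_rN\ge\frac{\beta}{\Gamma(1-\beta)}\,\frac{\tau^\beta}{r\,(r-\tau)^{1+\beta}} .
\end{equation}
Double integrals containing $K$ are taken over $0<\tau<r$ with respect to $d\tau\,dr$.

\begin{lemma}\label{L2}
For every step function $\varphi$,
$$
\mathcal E(\varphi,\varphi)=\frac{\Gamma(\alpha)}2\,\varphi(0)^2+\frac12\iint\bigl(\varphi(\tau)-\varphi(r)\bigr)^2K .
$$
\end{lemma}

\begin{proof}
Let $g=\mathbf 1_{[0,s)}$. Then $Dg=(s-\tau)^{-\beta}/\Gamma(1-\beta)$ for $\tau<s$, and $Dg=0$ for $\tau>s$. We have
$$
(\beta-1)\tau^{\beta-2}(s-\tau)^{-\beta}=\frac1s\,\frac d{d\tau}\Bigl[\tau^{\beta-1}(s-\tau)^{1-\beta}\Bigr].
$$
Integration by parts in the term containing $X$ gives $\mathcal E(\varphi,g)=\int_0^s\varphi(\tau)N(\tau,s)\,d\tau$. Also $\int_0^sN(\tau,s)\,d\tau=\Gamma(\alpha)$. By linearity, every step function $g$ satisfies
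$$
\mathcal E(\varphi,g)=\iint\varphi(\tau)\bigl(g(\tau)-g(r)\bigr)K,\qquad
\iint\bigl(g(\tau)-g(r)\bigr)K=\Gamma(\alpha)\,g(0).
$$
Take $g=\varphi$ in the first identity and $g=\varphi^2/2$ in the second, and subtract.
\end{proof}

\subsection{A Hardy inequality localized near a level}

On the right-hand side of the next inequality, only pairs of points with a large relative difference of values occur. This restriction will produce a factor $\delta$ after integration over the levels.

\begin{lemma}\label{L3}
There are $A\ge1$ and $C$ with the following property. Let $0\le a<b$, let $X$ be Lipschitz on $[a,b]$ with $X(a)=X(b)=0$, and let $y=X'$. Let $S$ be the set of pairs $a<\tau<r<b$ such that
\begin{equation}\label{S}
|y(\tau)|+|y(r)|\le4A\,|y(\tau)-y(r)| .
\end{equation}
Then
\begin{equation}\label{hardy}
\int_a^b\frac{\tau^{\beta-1}|X(\tau)|}{(b-\tau)^{1+\beta}}\,d\tau\le C\iint_S|y(\tau)-y(r)|\,K .
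\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=b-a$. Put $s_n=a+2^{n-1}\ell$ for $n\le0$ and $s_n=b-2^{-n-1}\ell$ for $n\ge0$. The intervals $J_n=(s_{n-1},s_{n+1})$, $n\in\mathbb Z$, cover $(a,b)$, and no point lies in more than two of them. They have the following properties:
\begin{itemize}
\item $2^{-|n|-1}\ell\le|J_n|\le2^{-|n|}\ell$, and $b-\tau\ge2^{-|n|-2}\ell$ on $J_n$;
\item $J_n\cap J_{n+1}$ occupies at least one third of each of $J_n$ and $J_{n+1}$;
\item $r\le4\tau$ for all $\tau,r\in J_n$.
\end{itemize}
Let $\bar y_n$ be the mean of $y$ on $J_n$. Let $e_n$ and $d_n$ be the means of $|y|$ and $|y-\bar y_0|$ on $J_n$, and let $o_n$ be the mean of $|y(\tau)-y(r)|$ on $J_n\times J_n$. Put
$$
\omega_n=\bigl(2^{-|n|}\ell/b\bigr)^{1-\beta},\qquad H=\sum_n\omega_ne_n<\infty .
$$

We have $|X(\tau)|\le\int_\tau^b|y|$ and
$$
\int_0^r\frac{\tau^{\beta-1}\,d\tau}{(b-\tau)^{1+\beta}}=\frac{r^\beta}{\beta\,b\,(b-r)^\beta}.
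$$
Hence the left-hand side of (\ref{hardy}) is at most
$$
\frac{b^{\beta-1}}\beta\int_a^b\frac{|y(r)|}{(b-r)^\beta}\,dr\le CH .
$$

The overlap property gives $|\bar y_{n+1}-\bar y_n|\le3(o_n+o_{n+1})$. So $d_n\le7\sum_io_i$, where $i$ runs over the integers between $0$ and $n$ inclusive. The weights $\omega_n$ decrease geometrically in $|n|$, and therefore $\sum\omega_nd_n\le C\sum\omega_no_n$. Since $\int_a^by=0$, we also have $|\bar y_0|\le\sum2^{-|n|}d_n$, which implies $|\bar y_0|\sum\omega_n\le C\sum\omega_nd_n$. As $e_n\le d_n+|\bar y_0|$, we obtain
\begin{equation}\label{A}
H\le A\sum_n\omega_no_n
\end{equation}
with a constant $A\ge1$. This defines $A$.

The pairs that violate (\ref{S}) contribute at most $e_n/(2A)$ to $o_n$. Their total contribution to the right-hand side of (\ref{A}) is at most $H/2$. Consequently,
$$
H\le4A\sum_n\frac{\omega_n}{|J_n|^2}\iint_{S\cap(J_n\times J_n)}|y(\tau)-y(r)|\,d\tau\,dr .
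$$
For $\tau<r$ in $J_n$, the bound $r\le4\tau$ and (\ref{K}) give
$$
\omega_n|J_n|^{-2}\le Cb^{\beta-1}|J_n|^{-1-\beta}\le Cr^{\beta-1}(r-\tau)^{-1-\beta}\le CK(\tau,r).
$$
This proves (\ref{hardy}).
\end{proof}

\subsection{Coercivity of the nonlinear multiplier}

\begin{proof}[Proof of Proposition \ref{coerc}]
We first prove (\ref{main}) for a step function $z$ that vanishes on $[T,\infty)$. Solve (\ref{dry}) on the whole half-line. On each interval where $z$ is constant, $X_c$ has at most two linear pieces. It vanishes for large $\tau$. Thus $\varphi_c$ and $j_c$ are step functions, and
\begin{equation}\label{split}
\int_0^Tv_c\,Dz\,d\tau=\mathcal E(\varphi_c,z)=\mathcal E(\varphi_c,\varphi_c)+\mathcal E(\varphi_c,j_c).
\end{equation}
For a pair $\tau<r$, write
$$
h=|z(\tau)-z(r)|,\qquad M=\max\{|z(\tau)|,|z(r)|\},
$$
and put $\mathcal Q=\iint M^\delta h^2K$. This integral is finite by Lemma~\ref{L2}.

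\smallskip
\textbf{Step 1.} \textit{The first term of (\ref{split}).}
We claim that, for almost every pair,
\begin{equation}\label{pair}
\int_0^\infty\bigl(\varphi_c(\tau)-\varphi_c(r)\bigr)^2\,d(c^\delta)\ge\frac1{64}M^\delta h^2 .
\end{equation}
It suffices to show that $|\varphi_c(\tau)-\varphi_c(r)|\ge h/2$ on a set of levels of $d(c^\delta)$-measure at least $M^\delta/16$.

If $h\ge M/4$, this holds for all $c\le M/16$, because $|j_c|\le c$. Suppose that $h<M/4$ and $c<M/2$. Then $|z(\tau)|$ and $|z(r)|$ both exceed $c$, so $j_c(\tau)-j_c(r)\in\{0,\pm2c\}$. The desired bound then holds unless $h/4<c<3h/4$. The remaining levels have measure
$$
(M/2)^\delta-(1-3^{-\delta})(3h/4)^\delta\ge3^{-\delta}(M/2)^\delta\ge M^\delta/6 .
$$
This proves (\ref{pair}).

Also, $|\varphi_c(0)|\ge|z(0)|/2$ for $c\le|z(0)|/2$. Lemma~\ref{L2} now gives
\begin{equation}\label{gain}
\int_0^\infty\mathcal E(\varphi_c,\varphi_c)\,d(c^\delta)\ge\frac{\Gamma(\alpha)}{16}|z(0)|^{2+\delta}+\frac{\mathcal Q}{128}.
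\end{equation}

\textbf{Step 2.} \textit{The second term of (\ref{split}).}
Let $(a,b)$ be one of the finitely many components of $\{X_c\ne0\}$. On this interval $j_c$ is constant, equal to $c$ or $-c$. Hence, for $a<\tau<b$,
$$
Dj_c(\tau)=\frac\beta{\Gamma(1-\beta)}\int_b^\infty\frac{j_c(\tau)-j_c(r)}{(r-\tau)^{1+\beta}}\,dr .
$$
Since $|j_c|\le c$, we get $|Dj_c|\le Cc\,(b-\tau)^{-\beta}$ and $|(Dj_c)'|\le Cc\,(b-\tau)^{-1-\beta}$. The product $\tau^{\beta-1}X_c\,Dj_c$ tends to zero at both ends of the interval, also when $a=0$. Integration by parts gives
$$
\Bigl|\int_a^b(\tau^{\beta-1}X_c)'\,Dj_c\,d\tau\Bigr|\le Cc\int_a^b\frac{\tau^{\beta-1}|X_c|}{(b-\tau)^{1+\beta}}\,d\tau .
$$

Apply Lemma~\ref{L3} with $y=z\mp c$. Here $|y(\tau)-y(r)|=h$, and (\ref{S}) implies $\bigl||z(\tau)|-c\bigr|\le4Ah$. The components are disjoint, so
$$
|\mathcal E(\varphi_c,j_c)|\le Cc\iint h\,\mathbf 1_{\{||z(\tau)|-c|\le4Ah\}}\,K .
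$$
For a fixed pair, the levels $c$ allowed here lie in an interval of length $8Ah$. They satisfy $c\le9AM$, because $h\le2M$. Since $c\,d(c^\delta)=\delta c^\delta\,dc$, we conclude that
\begin{equation}\label{loss}
\int_0^\infty|\mathcal E(\varphi_c,j_c)|\,d(c^\delta)\le C_1\,\delta\,\mathcal Q ,
\end{equation}
where $C_1$ does not depend on $\delta\in(0,1]$. Choose
$$
\delta=\min\{1,\,1/(128\,C_1)\}.
$$
Then (\ref{split}), (\ref{gain}) and (\ref{loss}) give (\ref{main}) for step functions.

\smallskip
\textbf{Step 3.} \textit{Approximation.}
Let $Y=L^1((0,T),\tau^{\beta-1}d\tau)$. Suppose that $z_n\to z$ uniformly on $[0,T)$ and $Dz_n\to Dz$ in $Y$. By (\ref{stab}) and (\ref{vbound}), the functions $\tau^{1-\beta}v[z_n]$ are uniformly bounded and converge weakly-$*$ to $\tau^{1-\beta}v[z]$. So (\ref{main}) passes to such limits.

If $z\in C^1[0,T]$, then $z=\int\mathbf 1_{[0,s)}\,\mu(ds)$, where $\mu$ has the density $-z'$ and an atom of mass $z(T)$ at $T$. The map $s\mapsto D\mathbf 1_{[0,s)}$ is continuous from $(0,T]$ to $Y$, and its values have norm $\Gamma(\beta)$. Move the mass of $\mu$ to the right endpoints of the intervals of finer and finer partitions. This gives step functions that converge to $z$ in the required sense.

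Finally, approximate $F$ in $L^p$ by functions in $C_c^\infty(0,T)$. The corresponding functions $z_n$ belong to $C^1[0,T]$. They converge in the required sense because $p>1/\beta$.
\end{proof}

\subsection{The velocity estimate}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $q=2+\delta$ and $Z_0=\sup_t\|w_t(t)\|_q<\infty$. For almost every $x$, Proposition~\ref{coerc} applies with $z_1=w_1(x)$ and $F=G+f$. Integrate in $x$ and use (\ref{diss}) and (\ref{vbound}):
\begin{equation}\label{last}
\|w_t(T)\|_q^q\le C\int_0^T\!\!\int_{\T^d}\tau^{\beta-1}(\mathcal Mz)^{q-1}\Bigl(|G_0|+|f|+(T-\tau)^{-\beta}|w_1|\Bigr)dx\,d\tau .
\end{equation}

Let $\rho$ be either of the weights $\tau^{\beta-1}$ and $(T-\tau)^{-\beta}$. The maximal operator is bounded on $L^q(\R,|s|^{-\theta}ds)$ for $0\le\theta<1$ \cite{Muc}. Hence H\"older's inequality gives, for every $g$,
$$
\int_0^T\!\!\int_{\T^d}\rho\,(\mathcal Mz)^{q-1}|g|\,dx\,d\tau\le CZ_0^{q-1}\sup_\tau\|g(\tau)\|_q\int_0^T\rho\,d\tau .
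$$
Moreover,
$$
\tau^{\beta-1}(T-\tau)^{-\beta}\le2T^{-\beta}\tau^{\beta-1}+2T^{\beta-1}(T-\tau)^{-\beta}.
$$
So the right-hand side of (\ref{last}) is at most $Z_0^{q-1}$ times the right-hand side of (\ref{Lq}). The same argument applies with any $T'\in(0,T]$ in place of $T$. Taking the supremum over $T'$ proves (\ref{Lq}).
\end{proof}

\section{Global regularity in one space dimension}

Let $q_*\in(2,3]$ be an exponent given by Theorem~\ref{T1} for all $\alpha\in[5/4,3/2]$. Define
$$
\alpha_*=\frac{2q_*}{q_*+1}\in\Bigl(\frac43,\frac32\Bigr].
$$
Fix $\alpha\in(1,\alpha_*)$. Take $q=q_*$ if $\alpha\ge5/4$, and otherwise take the exponent of Theorem~\ref{T1}. In both cases $q>2$, and the number $\kappa$ in (\ref{kappa}) is positive.

\subsection{H\"older estimate}

Let $d=1$, let $w$ be a strong solution, and put
$$
u=w_x,\qquad Z=\sup_t\|w_t(t)\|_q+T^\beta\sup_t\|f(t)\|_q .
$$
The next lemma compares $w$ with a function that is affine in $x$. No cut-off is used, and so no upper bound for $k$ is needed.

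\begin{lemma}\label{L4}
Let $\Delta\subset[0,T]$ and $E\subset\R$ be closed intervals of lengths $r>0$ and $L\in(0,1]$. Put $\Lambda=ZrL^{-1-1/q}$. There is an interval $E'\supset E$ with $|E'|\le3L$ such that the mean $\bar u(t)$ of $u(t,\cdot)$ on $E'$ has oscillation at most $2\Lambda$ on $\Delta$, and
\begin{equation}\label{cacc}
\frac1{rL}\iint_{\Delta\times E'}\bigl(\sigma(u)-\sigma(\bar u)\bigr)(u-\bar u)\le C\,\frac{L^2}{r^\alpha}\,\Lambda\,(e+\Lambda),
\qquad e=\frac1{rL}\iint_{\Delta\times E'}|u-\bar u| .
\end{equation}
The constant $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
By averaging, each of the two intervals of length $L$ adjacent to $E$ contains a point $x_i$ with
$$
\int_\Delta|w_t(t,x_i)|\,dt\le rZL^{-1/q}=L\Lambda .
$$
Let $E'=[x_1,x_2]$. Let $\psi$ be affine in $x$ and equal to $w$ at $x_1$ and $x_2$. Then $\psi_x=\bar u$ and $\int_\Delta|\bar u'|\,dt\le2\Lambda$.

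Put $y=w-\psi$ and $q'=q/(q-1)$. At some time in $\Delta$ we have $\int_{E'}|y_x|\,dx\le Le$, and hence $|y|\le Le$ on $E'$. By H\"older's inequality and the choice of the points $x_i$,
$$
\int_\Delta\|y_t\|_{L^{q'}(E')}\,dt\le CL^{1+1/q'}\Lambda,
\qquad\text{and so}\qquad
\sup_{\Delta}\|y\|_{L^{q'}(E')}\le CL^{1+1/q'}(e+\Lambda).
$$

The function $\Phi=I^{1-\beta}(w_t-w_1)-I^1f$ satisfies
$$
\Phi_t=\sigma(u)_x,\qquad\|\Phi(t)-\Phi(t')\|_q\le CZ|t-t'|^{1-\beta}.
$$
Write $\Delta=[t_-,t_+]$ and $\tilde\Phi=\Phi-\Phi(t_-)$. Since $y$ vanishes at $x_1$ and $x_2$,
$$
\iint_{\Delta\times E'}\bigl(\sigma(u)-\sigma(\bar u)\bigr)y_x
=-\iint_{\Delta\times E'}y\,\Phi_t
=\iint_{\Delta\times E'}y_t\,\tilde\Phi-\int_{E'}(y\tilde\Phi)(t_+)\,dx .
$$
The right-hand side is at most $CZr^{1-\beta}L^{1+1/q'}(e+\Lambda)=Cr^{-\beta}L^3\Lambda(e+\Lambda)$. Division by $rL$ gives (\ref{cacc}).
\end{proof}

\begin{proposition}\label{holder}
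Suppose that $k\ge\mu$ on the range of $u$, where $0<\mu\le T^{-\alpha}$. If $0<r\le T$, $|t-t'|\le r$ and $|x-x'|\le\mu^{1/2}r^{\alpha/2}$, then
\begin{equation}\label{hol}
|u(t,x)-u(t',x')|\le C(\alpha)\,Z\,\mu^{-\frac12(1+\frac1q)}\,r^\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Take $L=\mu^{1/2}r^{\alpha/2}\le1$ in Lemma~\ref{L4}. Then $\Lambda=Z\mu^{-\frac12(1+\frac1q)}r^\kappa$. The mean $\bar u$ lies in the range of $u$, so the left-hand side of (\ref{cacc}) is at least $\mu e^2/3$. Thus $e\le C\Lambda$. The mean oscillation of $u$ on $\Delta\times E$ is at most $2(e+2\Lambda)\le C\Lambda$.

Now use Campanato's argument. Each point of $\Delta\times E$ lies in a nested sequence of such rectangles, starting with $\Delta\times E$, with time lengths $2^{-n}r$. The means of $u$ on consecutive rectangles differ by at most $C2^{-n\kappa}\Lambda$. Since $u$ is continuous and $\kappa>0$, its value at the point differs from its mean on $\Delta\times E$ by at most $C\Lambda$.
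\end{proof}

\subsection{Equations with positive diffusivity}

Let $Q_T=[0,T]\times\T$. Let $\mathbb H_p$ be the space of functions $y=I^\alpha F$ with $F,y_{xx}\in L^p(Q_T)$, normed by the sum of these two norms. We use the following result of Kim, Kim and Lim \cite{KKL}; see also \cite{DL}.

\smallskip
\noindent(MR) \emph{Let $1<p<\infty$, and let $a$ be continuous and positive on $Q_T$. For each $g\in L^p(Q_T)$, the equation $\CD y=a\,y_{xx}+g$ has a unique solution $y\in\mathbb H_p$, and $\|y\|_{\mathbb H_p}\le C\|g\|_{L^p}$. The constant depends only on $\alpha$, $p$, $T$, the upper and lower bounds of $a$, and its modulus of continuity.}
\smallskip

In \cite{KKL} this is proved on the line, with bounded lower order coefficients allowed. To obtain the periodic version, apply it to $y/\cosh x$. Uniqueness then forces $y$ to be periodic.

Fix $p>2\alpha/\beta$. For $y\in\mathbb H_p$, the functions $y_t$ and $y_x$ are bounded in $C^{\beta/\alpha-2/p}(Q_T)$ by $C\|y\|_{\mathbb H_p}$. Indeed, consider increments of step $h$ in the $L^p$ norm. Time increments of $y_t=I^\beta F$ are $O(h^\beta)$, and space increments of $y_x$ are $O(h)$. By interpolation, time increments of $y_x$ are $O(h^{1/2})$ and space increments of $y_t$ are $O(h^{\beta/\alpha})$. So both functions lie in $B^{\beta/\alpha}_{p,\infty}(Q_T)$, which embeds in the stated H\"older space.

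\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1.} \textit{A priori bound.}
Let $w$ be a strong solution and let $R=\max|u|$. Theorem~\ref{T1} bounds $Z$ in terms of the data. By (\ref{H}), Proposition~\ref{holder} applies with $\mu=\min\{m,T^{-\alpha}\}(1+R)^{-4/3}$. Taking $t'=0$, $x'=x$ and $r=T$, we find
$$
R\le\max|w_0'|+C(\alpha,m,T)\,Z\,(1+R)^{\frac23(1+\frac1q)} .
$$
The exponent is less than $1$, because $q>2$. Hence $R$ is bounded in terms of the data. By (\ref{hol}), so is the norm of $u$ in $C^\kappa(Q_T)$.

\smallskip
\textbf{Step 2.} \textit{Existence.}
Let $0<\nu<\min\{\kappa,\beta/\alpha-2/p\}$. For $\tilde u\in C^\nu(Q_T)$, let $w\in w_0+tw_1+\mathbb H_p$ solve $\CD w=k(\tilde u)w_{xx}+f$, and put $\mathcal S\tilde u=w_x$. By (MR), $w_{xx}$ belongs to every Lebesgue space with finite exponent. By (MR) and the embedding above, $\mathcal S$ is a continuous compact map of $C^\nu(Q_T)$ into itself.

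Suppose that $\tilde u=\theta\,\mathcal S\tilde u$ with $0\le\theta\le1$. Then $\theta w$ is a strong solution of (\ref{P}) with data $\theta w_0,\theta w_1,\theta f$, and its $x$-derivative is $\tilde u$. Step~1 bounds $\tilde u$ in $C^\nu$, uniformly in $\theta$. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} gives a fixed point of $\mathcal S$, and hence a strong solution.

\smallskip
\textbf{Step 3.} \textit{Uniqueness.}
Suppose that $y\in\mathbb H_p$ and
\begin{equation}\label{lin}
\CD y=k(u)\,y_{xx}+g_1y_x+g_2,\qquad g_1,g_2\in L^p(Q_T).
\end{equation}
Let $\eta(t)$ be the maximum of $|y_x|$ on $Q_t$. Replacing $g_1y_x+g_2$ by zero after time $t$ does not change the solution on $Q_t$. So (MR) and the embedding give
$$
\eta(t)^p\le C\int_0^t\eta(s)^p\,\|g_1(s)\|_p^p\,ds+C\|g_2\|_{L^p}^p .
$$
By Gronwall's inequality and (MR),
\begin{equation}\label{gron}
\|y\|_{\mathbb H_p}\le C'\|g_2\|_{L^p},
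\end{equation}
where $C'$ depends on $g_1$ only through a bound for its $L^p$ norm. The difference of two strong solutions $w$ and $\tilde w$ satisfies (\ref{lin}) with $|g_1|\le C|\tilde w_{xx}|$ and $g_2=0$. Therefore it vanishes.

\smallskip
\textbf{Step 4.} \textit{Smoothness.}
Let $k$ and the data be smooth. The difference quotients of $w-w_0-tw_1$ in $x$ satisfy (\ref{lin}), with $g_1$ and $g_2$ bounded in $L^p$. By (\ref{gron}), $\partial_x(w-w_0-tw_1)\in\mathbb H_p$.

Suppose that $\partial_x^i(w-w_0-tw_1)\in\mathbb H_p$ for $i\le n$, where $n\ge1$. Then $w_x,\dots,\partial_x^{n+1}w$ are bounded, and
$$
\CD\partial_x^nw=k(u)\,\partial_x^{n+2}w+R_n(t,x,w_x,\dots,\partial_x^{n+1}w)
$$
with a smooth function $R_n$. The difference quotients of $k(u)$ are uniformly bounded, and those of $R_n$ are bounded in $L^p$. By (MR), the assertion holds for $n+1$. Thus all $x$-derivatives of $w$ and $w_t$ are continuous. By the equation, so are those of $\CD w$.
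\end{proof}

\subsection{Equations with power-law diffusivity}

\begin{proof}[Proof of Theorem \ref{T3}]
For $0<\varepsilon\le1$, let $k_\varepsilon(u)=(u^2+\varepsilon^2)^{\gamma/2}$ and $\sigma_\varepsilon(u)=\int_0^uk_\varepsilon$. Theorem~\ref{T2} gives a classical solution $u_\varepsilon$ of (\ref{DW}) with this diffusivity and the given data. By Theorem~\ref{T1}, the corresponding numbers $Z$ are bounded uniformly in $\varepsilon$. Also,
$$
\bigl(\sigma_\varepsilon(s)-\sigma_\varepsilon(s')\bigr)(s-s')\ge c_\gamma|s-s'|^{2+\gamma},\qquad c_\gamma>0 .
$$

Apply Lemma~\ref{L4} with $r\le\min\{1,T\}$ and $L=r^{\alpha/2}$. Then $\Lambda=Zr^\kappa$, and Jensen's inequality gives $e^{2+\gamma}\le C\Lambda(e+\Lambda)$. Hence
$$
e\le\Lambda+C\Lambda^{1/(1+\gamma)}\le Cr^{\kappa/(1+\gamma)}.
$$
As in Proposition~\ref{holder}, the functions $u_\varepsilon$ are uniformly H\"older continuous. They all have the initial value $u_0$, so a subsequence converges uniformly. It remains to pass to the limit in the identity $u_\varepsilon=u_0+tu_1+\partial_x^2I^\alpha\sigma_\varepsilon(u_\varepsilon)$.
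\end{proof}

\section{Conclusion}

Nonlinear diffusion-wave equations have balance laws that contain an arbitrary monotone function and hold for every convex energy. These laws give a bound for the velocity with better scaling than the kinetic energy. As a result, the energy-critical order $4/3$ is not the threshold of global regularity for Eq.~(\ref{DW}).

The constant $\alpha_*$ has not been optimized. It is determined by the one-variable inequality (\ref{main}), in which the diffusivity does not appear. Whenever (\ref{main}) holds, with any positive constant on the right, for some positive $\delta>(3\alpha-4)/(2-\alpha)$, the arguments above prove Theorems~\ref{T2} and \ref{T3} for that $\alpha$. Whether they hold for all $\alpha<2$ and general $k$ is left open.

\begin{thebibliography}{99}
\small

\bibitem{Baj} E. Bajlekova, \emph{Fractional Evolution Equations in Banach Spaces}, PhD thesis, Eindhoven University of Technology, 2001.

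\bibitem{DL} H. Dong, Y. Liu, Weighted mixed norm estimates for fractional wave equations with VMO coefficients, arXiv:2102.01136.

\bibitem{Dyd} B. Dyda, A fractional order Hardy inequality, \emph{Illinois J. Math.} 48 (2004), 575--588.

\bibitem{En1} H. Engler, Strong solutions of quasilinear integro-differential equations with singular kernels in several space dimensions, \emph{Electron. J. Differential Equations} 1995, No. 02, 1--16.

\bibitem{En2} H. Engler, Global smooth solutions for a class of parabolic integrodifferential equations, \emph{Trans. Amer. Math. Soc.} 348 (1996), 267--290.

\bibitem{GKL} R. K. Gazizov, A. A. Kasatkin, S. Yu. Lukashchuk, Symmetry properties of fractional diffusion equations, \emph{Phys. Scr.} T136 (2009), 014016.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gr1} G. Gripenberg, Weak solutions of hyperbolic-parabolic Volterra equations, \emph{Trans. Amer. Math. Soc.} 343 (1994), 675--694.

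\bibitem{Gr2} G. Gripenberg, Nonlinear Volterra equations of parabolic type due to singular kernels, \emph{J. Differential Equations} 112 (1994), 154--169.

\bibitem{Ibr} N. H. Ibragimov, Nonlinear self-adjointness and conservation laws, \emph{J. Phys. A} 44 (2011), 432002.

\bibitem{KKL} I. Kim, K.-H. Kim, S. Lim, An $L_q(L_p)$-theory for the time fractional evolution equations with variable coefficients, \emph{Adv. Math.} 306 (2017), 123--176; arXiv:1505.00504.

\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{J. Math. Phys.} 5 (1964), 611--613.

\bibitem{Lew} J. L. Lewis, On very weak solutions of certain elliptic systems, \emph{Comm. Partial Differential Equations} 18 (1993), 1515--1537.

\bibitem{Lon} S.-O. Londen, Some existence results for a nonlinear hyperbolic integrodifferential equation with singular kernel, \emph{J. Integral Equations Appl.} 3 (1991), no. 1.

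\bibitem{Luk} S. Yu. Lukashchuk, Conservation laws for time-fractional subdiffusion and diffusion-wave equations, \emph{Nonlinear Dynam.} 80 (2015), 791--802.

\bibitem{Muc} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, \emph{Trans. Amer. Math. Soc.} 165 (1972), 207--226.

\bibitem{Zac} R. Zacher, Global strong solvability of a quasilinear subdiffusion problem, \emph{J. Evol. Equ.} 12 (2012), 813--831; arXiv:1106.0686.

\bibitem{ZF} G. Zames, P. L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, \emph{SIAM J. Control} 6 (1968), 89--108.

\end{thebibliography}

\end{document}
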